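\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\MMM}{\mathfrak{M}}
\newcommand{\graphiso}{\cong_{\mathcal{G}}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}

\title[Borel classification of non-compact manifolds]{A short proof of the Borel classification of non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E15, 57K30. Secondary: 54H05, 57K20, 57N35}

\begin{document}

\begin{abstract}
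We give a short proof of the theorem of Iannella and Weinstein that homeomorphism of non-compact $2$-manifolds without boundary, and of non-compact $3$-manifolds with or without boundary, is Borel bireducible with isomorphism of countable graphs. Our invariant consists of the embeddings of countably many fixed compact sets into the manifold, taken modulo compactly supported homeomorphisms. No triangulation is used. The upper bound rests on the Edwards--Kirby deformation theorem and textbook descriptive set theory, and it holds in every dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Non-compact surfaces are classified by their genus, orientability and ends, by a theorem of Ker\'ekj\'art\'o and Richards \cite{Ric63}. No comparable list of invariants is known in dimension $3$. One can still ask whether countable algebraic objects can serve as complete invariants.

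Borel reducibility makes this question precise (see \cite{Gao09}). For equivalence relations $E$ and $E'$ on standard Borel spaces, $E\le_B E'$ means that some Borel map $\xi$ satisfies $x\mathrel{E}y\iff \xi(x)\mathrel{E'}\xi(y)$. Two relations are \emph{Borel bireducible} if each reduces to the other. A relation is \emph{classifiable by countable structures} if it reduces to isomorphism of structures with domain $\N$ in a countable vocabulary. This is equivalent to being reducible to $\graphiso$, the isomorphism relation on countable graphs \cite{FS89,Gao09}.

Bergfalk and Smythe \cite{BS25} showed that homeomorphism of surfaces is Borel bireducible with $\graphiso$. They did so by proving Borel versions of the Schoenflies and triangulation theorems and then applying the classification of surfaces. Iannella and Weinstein \cite{IW26} reached dimension $3$. Write $\approx_n$ and $\approx_n^\partial$ for homeomorphism of non-compact topological $n$-manifolds without and with boundary, on the spaces of codes recalled in Section~\ref{sec:final}. Their main result is the following.

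\begin{thm}[{\cite[Theorem 1.1]{IW26}}]\label{thm:main}
Each of $\approx_2$, $\approx_3$ and $\approx_3^\partial$ is classifiable by countable structures, and is Borel bireducible with $\graphiso$.
\end{thm}

The proof in \cite{IW26} has several layers: a generalization of Stone duality, common stellar subdivisions of infinite complexes, rational approximation of PL maps, the Hauptvermutung, and a Borel version of the Moise--Bing triangulation of $3$-manifolds. Dimension $2$ and the boundary case also use the Borel triangulation of \cite{BS25}.

The proof below uses none of these, and it treats all three relations at once. It gives the upper bound in a general form. A metric space is \emph{Heine--Borel} if its closed bounded subsets are compact, and $F(\U)$ denotes the Effros Borel space of closed subsets of $\U$.

\begin{thm}\label{thm:upper}
Let $n\ge1$, let $\U$ be a Polish metric space, and let $X$ be a standard Borel space. Suppose that $x\mapsto M_x$ is a Borel map from $X$ to $F(\U)$ and that every $M_x$ is a Heine--Borel $n$-manifold, with or without boundary. Then the relation ``$M_x$ is homeomorphic to $M_y$'' on $X$ is classifiable by countable structures.
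\end{thm}

According to \cite{IW26}, Gompf and Panagiotopoulos have announced classification by countable structures in all dimensions \cite{GP26}. We have not seen their argument, and we claim no priority for the statement in higher dimensions.

Our invariant records the ways in which a fixed countable family of compact sets, called probes, can be placed in a manifold. Two placements are identified if they differ by a compactly supported homeomorphism. A theorem of Edwards and Kirby \cite{EK71} implies that nearby placements are identified, so the invariant is countable. A back-and-forth argument shows that it is complete. To compute it in a Borel way we do not make any topological construction effective. Instead we observe that two manifolds containing nearby copies of one large probe admit nearly the same placements of smaller probes, and we apply Souslin's theorem.

Apart from invariance of domain, the Edwards--Kirby theorem is the only result of manifold topology used for the upper bound. It is a local statement about a single manifold, and involves neither classification nor definability.

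Several of the ideas have earlier sources. Lemma~\ref{lem:universal} is a variant of the argument by which Cheeger and Kister \cite{CK70} counted compact manifolds. Lemmas~\ref{lem:images} and~\ref{lem:open} are standard companions of the Edwards--Kirby theorem (compare \cite{Sie72}). Theorem~\ref{thm:complete} uses the usual intertwining of two direct limits, as in \cite{Ell76}, and the invariant is modelled on the presheaf represented by a direct limit. Lemma~\ref{lem:selection} is an approximate form of the familiar remark that an analytic equivalence relation with countably many classes is Borel; see \cite[Theorem A]{BS25} for the case of compact manifolds. The lower bound is known, and we derive it from \cite{CG01} as in \cite{BS25,IW26}.

Section~\ref{sec:invariant} defines the invariant and proves that it is complete. Section~\ref{sec:borel} shows that it can be computed in a Borel way, which proves Theorem~\ref{thm:upper}. Section~\ref{sec:final} supplies the lower bound and deduces Theorem~\ref{thm:main}.

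\section{Complete invariants without Borel reducibility}\label{sec:invariant}

In this section we attach to each manifold $M$ a countable structure $\cA(M)$ which determines $M$ up to homeomorphism (Theorem~\ref{thm:complete}).

\subsection{Notation}

Fix $n\ge1$ and let $H$ be the closed half-space in $\R^n$. A \textbf{manifold} is a separable metrizable space locally homeomorphic to open subsets of $H$. It may be disconnected or have boundary. Spaces of maps carry the compact-open topology.

An \textbf{open embedding} is a continuous open injection. By invariance of domain, applied to the doubles, a continuous injection $f\colon U\to M$ between manifolds is open if and only if $f(\partial U)\subset\partial M$. In that case $f^{-1}(\partial M)=\partial U$. So open embeddings are exactly the proper embeddings of \cite{EK71}.

In each manifold under discussion we fix a countable base of relatively compact open sets which contains $\varnothing$ and is closed under finite unions. Its members are called \textbf{basic}.

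\subsection{Probes}

The following statement is the time-one map of the deformation constructed by Edwards and Kirby.

\begin{fact}[{\cite[Theorem 5.1]{EK71}}]\label{fact:EK}
Let $M$ be a manifold, $U\subset M$ open and $C\subset U$ compact. Let $I$ be the space of open embeddings $U\to M$, and let $\iota\in I$ be the inclusion. There are a compact set $C'\subset U$ and a continuous map $j\mapsto\hat\jmath$ from a neighborhood of $\iota$ into $I$ such that $\hat\iota=\iota$, and each $\hat\jmath$ is the identity on $C$ and equals $j$ outside $C'$.
\end{fact}

\begin{lem}\label{lem:images}
Let $f\colon U\to M$ be an open embedding of manifolds and let $Z\subset f(U)$ be compact. Then $Z\subset g(U)$ for every open embedding $g$ close enough to $f$.
\end{lem}
\begin{proof}
Covering $Z$ by finitely many closed balls and half-balls, we may assume that $Z$ is connected and has an interior point $f(p)$. Take an open set $O\supset f^{-1}(Z)$ with compact closure in $U$. If $g$ is close to $f$, then $g(p)\in Z$ and $g(\overline O\setminus O)$ misses $Z$. So $Z\cap g(O)=Z\cap g(\overline O)$ is non-empty, open and closed in $Z$, and therefore equals $Z$.
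\end{proof}

\begin{defn}\label{def:probe}
A \textbf{probe} in a manifold $W$ is a pair $a=(V_a,U_a)$ of basic sets with $\overline{V_a}\subset U_a$. Put $L_a=\overline{U_a}$. For a manifold $M$, let $E_a(M)$ be the space of continuous injections $f\colon L_a\to M$ which are open on $U_a$. For $f,g\in E_a(M)$, write $f\sim g$ if there is a compactly supported homeomorphism $h$ of $M$ such that $hf=g$ on $V_a$. The class of $f$ under this equivalence relation is denoted by $[f]$.
\end{defn}

There are countably many probes in $W$. If $Z\subset O\subset W$ with $Z$ compact and $O$ open, then some probe satisfies $Z\subset V_a$ and $L_a\subset O$.

The injections form a $G_\delta$ set in $C(L_a,M)$. Among them, $E_a(M)$ is defined by the closed condition $f(U_a\cap\partial W)\subset\partial M$. Hence $E_a(M)$ is a Polish space.

\begin{lem}[Classes are open]\label{lem:open}
Every $\sim$-class is open in $E_a(M)$. In particular, there are only countably many classes.
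\end{lem}
\begin{proof}
Let $f\in E_a(M)$. Apply Fact~\ref{fact:EK} to $U=f(U_a)$ and $C=f(\overline{V_a})$, and take a compact neighborhood $C''\subset U$ of $C'$. If $g\in E_a(M)$ is close to $f$, then $j=gf^{-1}|_U$ is close to $\iota$, and so is $\hat\jmath$. Using Lemma~\ref{lem:images}, we get
\[
j(C')\cup\hat\jmath(C')\subset C''\subset j(U)\cap\hat\jmath(U).
\]
Since $j$ and $\hat\jmath$ agree outside $C'$, it follows that $j(U)=\hat\jmath(U)$. Thus $h=j\hat\jmath^{\,-1}$ is a homeomorphism of the open set $j(U)$, and it is the identity outside the compact set $\hat\jmath(C')$. Extend $h$ by the identity to $M$. Then $h=j$ on $C$, so $hf=g$ on $V_a$.
\end{proof}

We fix a countable set $\Gamma_a(M)\subset E_a(M)$ which meets every class. These sets will be needed only for countably many model manifolds $M$.

\subsection{A universal manifold}

A compact subset of a manifold \textbf{fits into} $W$ if it has an open neighborhood which admits an open embedding into $W$.

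\begin{lem}\label{lem:universal}
There is a manifold into which every compact subset of every manifold fits.
\end{lem}
\begin{proof}
Given a manifold $W$, we construct a manifold $W^+$ with the following property: if $Z_1,Z_2$ are compact subsets of any manifold, $Z_1$ fits into $W$ and $Z_2$ fits into $H$, then $Z_1\cup Z_2$ fits into $W^+$. Every compact set is a finite union of compact sets which fit into $H$, so $H\sqcup H^+\sqcup H^{++}\sqcup\cdots$ is then as required.

Let $\phi_1\colon O_1\to W$ and $\phi_2\colon O_2\to H$ be open embeddings of open neighborhoods of $Z_1$ and $Z_2$. Choose a probe $a$ in $W$ with
\[
\phi_1(Z_1\cap Z_2)\subset V_a,\qquad L_a\subset\phi_1(O_1\cap O_2).
\]
The restriction of $\phi_2\phi_1^{-1}$ to $L_a$ lies in $E_a(H)$. After composing $\phi_2$ with a homeomorphism of $H$, we may therefore assume that $\phi_2\phi_1^{-1}=e$ on $V_a$ for some $e\in\Gamma_a(H)$.

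Let $G=\phi_1^{-1}(V_a)$. The compact sets $Z_1\setminus G$ and $Z_2\setminus G$ are disjoint. So there are open sets $G_i$ with $Z_i\subset G_i\subset O_i$ and $G_1\cap G_2\subset G$. Shrink them so that the sets $B_i=\phi_i(G_i)$ are basic. For $p\in G_1$ and $q\in G_2$, we have $p=q$ if and only if $\phi_1(p)\in V_a$ and $e(\phi_1(p))=\phi_2(q)$.

Hence $G_1\cup G_2$ is obtained from $B_1\sqcup B_2$ by identifying $y\in B_1\cap V_a$ with $e(y)$ whenever $e(y)\in B_2$. Its homeomorphism type depends only on $(a,e,B_1,B_2)$, so only countably many types occur. Let $W^+$ be the disjoint union of one manifold of each of these types.
\end{proof}

From now on $W$ is a fixed manifold as in Lemma~\ref{lem:universal}, and all probes are probes in $W$.

\begin{cor}\label{cor:cover}
For every compact subset $Z$ of a manifold $M$ there are a probe $b$ and $u\in E_b(M)$ with $Z\subset u(V_b)$.
\end{cor}
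\begin{proof}
Take an open embedding $\phi\colon O\to W$ of a neighborhood of $Z$, and a probe $b$ with $\phi(Z)\subset V_b$ and $L_b\subset\phi(O)$. Let $u=\phi^{-1}|_{L_b}$.
\end{proof}

\subsection{The classification theorem}

Let $a,b$ be probes and let $e\in E_a(V_b)$. If $u\in E_b(M)$, then $ue\in E_a(M)$, and $[ue]$ depends only on $[u]$.

\begin{defn}\label{def:structure}
For a manifold $M$, let $E(M)$ be the disjoint union of the spaces $E_a(M)$ over all probes $a$. The structure $\cA(M)$ has the countable domain $E(M)/{\sim}$ and the following relations:
\begin{itemize}
\item for each probe $a$, the unary relation $P_a=E_a(M)/{\sim}$;
\item for all probes $a,b$ and each $e\in\Gamma_a(V_b)$, the graph $R_{a,b,e}$ of the map $P_b\to P_a$ given by $[u]\mapsto[ue]$.
\end{itemize}
The vocabulary is countable and does not depend on $M$.
\end{defn}

\begin{thm}[Characterization of homeomorphism]\label{thm:complete}
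Two manifolds $M$ and $N$ are homeomorphic if and only if $\cA(M)\cong\cA(N)$.
\end{thm}
\begin{proof}
A homeomorphism $\theta\colon M\to N$ induces the isomorphism $[f]\mapsto[\theta f]$.

Conversely, let $\Theta\colon\cA(M)\to\cA(N)$ be an isomorphism. Call a homeomorphism between open subsets of $M$ and $N$ \emph{good} if it has the form
\[
gf^{-1}\colon f(V_a)\to g(V_a),\qquad\text{where } f\in E_a(M),\ g\in E_a(N),\ \Theta[f]=[g].
\]
The empty map is good, as witnessed by the probe $(\varnothing,\varnothing)$. We claim that every good map $gf^{-1}$ has a good extension whose domain contains a given compact set $Z\subset M$.

By Corollary~\ref{cor:cover}, choose $u\in E_b(M)$ with $Z\cup f(L_a)\subset u(V_b)$. Then $u^{-1}f\in E_a(V_b)$. So there are $e\in\Gamma_a(V_b)$ and a compactly supported homeomorphism $h$ of $V_b$ with $he=u^{-1}f$ on $V_a$. Extend $h$ by the identity to $L_b$ and replace $u$ by $uh$. This does not change $u(V_b)$, and now
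\[
ue=f\quad\text{on }V_a.
\]
Pick $v\in E_b(N)$ with $[v]=\Theta[u]$. Since $\Theta$ preserves $R_{a,b,e}$, we have $[ve]=\Theta[ue]=\Theta[f]=[g]$. Composing $v$ with a compactly supported homeomorphism of $N$ does not change $[v]$, so we can arrange that
\[
ve=g\quad\text{on }V_a.
\]
The good map $vu^{-1}\colon u(V_b)\to v(V_b)$ then extends $gf^{-1}$, which proves the claim.

By symmetry, the range can also be made to contain any given compact subset of $N$. Alternate the two steps along compact exhaustions of $M$ and $N$. The union of the resulting chain of good maps is a homeomorphism from $M$ onto $N$.
\end{proof}

\section{Borelness of the invariants}\label{sec:borel}

In this section we prove Theorem~\ref{thm:upper}. Fix $(\U,d)$, $X$ and $x\mapsto M_x$ as in its statement. We first select a dense sequence in $E(M_x)$, and then show that $\sim$ is Borel.

\subsection{Facts from descriptive set theory}

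For a Polish space $Y$, the Borel structure of $F(Y)$ is generated by the sets $\{A: A\cap O\ne\varnothing\}$ with $O\subset Y$ open. Projections of Borel sets are analytic, and analytic sets are closed under countable unions and intersections. We also use three classical theorems.

\begin{fact}[{\cite[Theorems 14.11, 15.1 and 12.13]{Kec95}}]\label{fact:dst}
\leavevmode
\begin{enumerate}
\item (Souslin) A subset of a standard Borel space is Borel if both it and its complement are analytic.
\item (Lusin--Souslin) A continuous injection between Polish spaces has Borel image.
\item (Kuratowski--Ryll-Nardzewski) For Polish $Y$ there are Borel maps $d_i\colon F(Y)\to Y$, $i\in\N$, such that $\{d_i(A):i\in\N\}$ is a dense subset of $A$ for every non-empty $A\in F(Y)$.
\end{enumerate}
\end{fact}

\subsection{Borel selection of embeddings}

Let $Y_a$ be the Polish space of continuous injections $L_a\to\U$. We also write $d$ for the sup-distance on $Y_a$. Let $Y$ be the disjoint union of the spaces $Y_a$. Since $M_x$ and $\partial M_x$ are closed in $\U$, the set $E(M_x)$ is closed in $Y$. It is non-empty because of the empty probe.

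\begin{lem}\label{lem:selection}
The map $x\mapsto E(M_x)$ from $X$ to $F(Y)$ is Borel.
\end{lem}
\begin{proof}
Every open subset of $Y_a$ is a countable union of open balls of radius less than $1$. So it suffices to show, for each probe $a$ and each $f_0\in Y_a$, that the function
\[
\delta(x)=\inf\big(\{1\}\cup\{d(f,f_0):f\in E_a(M_x)\}\big)
\]
is Borel. Take an open ball $B'\subset\U$ containing the $1$-neighborhood of $f_0(L_a)$, and an open ball $B$ containing the $1$-neighborhood of $B'$.

For a probe $b$ and a member $O$ of a fixed countable base of $Y_b$, put
\[
S(b,O)=\{x\in X:\ \exists u\in O\ \ M_x\cap B\subset u(L_b)\subset M_x\}.
\]
The first inclusion says that every open subset of $B$ which meets $M_x$ also meets $u(L_b)$. The second says that every open set which meets $u(L_b)$ also meets $M_x$. Both can be tested on a countable base of $\U$, so they are Borel conditions on $(x,u)$. Hence $S(b,O)$ is analytic.

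Let $0<\e<1$. The sets $S(b,O)$ with $\operatorname{diam}O\le\e$ cover $X$, by the Heine--Borel property and Corollary~\ref{cor:cover}. We claim that $\delta$ varies by at most $\e$ on each of them.

Let $u$ and $v$ witness that $x$ and $y$ belong to such a set. The homeomorphism $\tau=vu^{-1}\colon u(L_b)\to v(L_b)$ moves points by at most $\e$. If $G$ is open in $M_x\cap B'$, then $\tau(G)$ is open in $v(L_b)$, and
\[
\tau(G)\subset M_y\cap B\subset v(L_b).
\]
So $\tau(G)$ is open in $M_y$. Thus $\tau$ restricts to an open embedding of $M_x\cap B'$ into $M_y$. If $f\in E_a(M_x)$ and $d(f,f_0)<1$, then $f(L_a)\subset M_x\cap B'$. Therefore $\tau f\in E_a(M_y)$, and $d(\tau f,f_0)\le d(f,f_0)+\e$. This gives $\delta(y)\le\delta(x)+\e$, and the claim follows by symmetry.

Consequently, for open $J\subset\R$, the set $\delta^{-1}(J)$ is the union of those sets $S(b,O)$ which it contains. This union is countable, so $\delta^{-1}(J)$ is analytic. Its complement is analytic too, because $\R\setminus J$ is a countable intersection of open sets. By Souslin's theorem, $\delta^{-1}(J)$ is Borel.
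\end{proof}

By Lemma~\ref{lem:selection} and Fact~\ref{fact:dst}(3), there are Borel maps $s_i\colon X\to Y$, $i\in\N$, such that $\{s_i(x):i\in\N\}$ is a dense subset of $E(M_x)$ for every $x$. We list each of these maps infinitely many times.

\subsection{The reduction}

\begin{lem}\label{lem:simborel}
The set $D=\{(x,f,g): f,g\in E(M_x)\text{ and }f\sim g\}$ is Borel in $X\times Y^2$.
\end{lem}
\begin{proof}
For probes $a,b$, let
\[
Q_{a,b}=\{(u,ue,ue'): u\in Y_b,\ \ e,e'\in E_a(V_b),\ \ e\sim e'\}\subset Y^3.
\]
By Lemma~\ref{lem:open}, the relation $\sim$ is open in $E_a(V_b)^2$. The map $(u,e,e')\mapsto(u,ue,ue')$ is continuous and injective, so $Q_{a,b}$ is Borel by Fact~\ref{fact:dst}(2). It remains to check that
\[
(x,f,g)\in D\iff\exists a,b,i\ \ (s_i(x),f,g)\in Q_{a,b}.
\]

Suppose that $u=s_i(x)$, $f=ue$ and $g=ue'$, where a homeomorphism $h$ of $V_b$ witnesses $e\sim e'$. Then $f,g\in E_a(M_x)$, and $uhu^{-1}$, extended by the identity, witnesses $f\sim g$.

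Conversely, let $h$ witness $f\sim g$ in $E_a(M_x)$. Let $Z$ be the union of $f(L_a)$, $g(L_a)$ and the support of $h$. The set $\{u\in E_b(M_x):Z\subset u(V_b)\}$ is open by Lemma~\ref{lem:images}, and it is non-empty for some $b$ by Corollary~\ref{cor:cover}. So it contains some $u=s_i(x)$. Then $u^{-1}hu$ witnesses $u^{-1}f\sim u^{-1}g$ in $E_a(V_b)$, and hence $(u,f,g)\in Q_{a,b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Add a binary symbol $\equiv$ to the vocabulary of Definition~\ref{def:structure}. Define a structure $\cB_x$ with domain $\N$ by
\begin{align*}
i\equiv j&\iff (x,s_i(x),s_j(x))\in D,\\
P_a(i)&\iff s_i(x)\in Y_a,\\
R_{a,b,e}(i,j)&\iff s_i(x)\in Y_b\ \text{ and }\ (x,s_i(x)e,s_j(x))\in D.
\end{align*}
The map $x\mapsto\cB_x$ is Borel by Lemma~\ref{lem:simborel}.

Since $\sim$-classes are open, the map $i\mapsto[s_i(x)]$ is onto $\cA(M_x)$. Its fibers are the $\equiv$-classes, and they are all infinite. So $\cB_x$ is $\cA(M_x)$ with each element replaced by infinitely many copies. Hence $\cB_x\cong\cB_y$ if and only if $\cA(M_x)\cong\cA(M_y)$. By Theorem~\ref{thm:complete}, this holds if and only if $M_x$ and $M_y$ are homeomorphic.
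\end{proof}

\section{Lower bounds and final remarks}\label{sec:final}

We now recall how manifolds are coded in \cite[Section 3.3]{IW26}, and finish the proof of Theorem~\ref{thm:main}.

Let $\U$ be the Urysohn space. A \textbf{chart} is an embedding of the closed $n$-simplex. Its \textbf{open part} is the image of the open simplex; for a chart designated as a boundary chart, one open facet is included as well. A \textbf{code} is a sequence $\bar\f$ of charts in $\U$ such that:
\begin{itemize}
\item the union $M(\bar\f)$ of their images is Heine--Borel;
\item their open parts form an open cover of $M(\bar\f)$;
\item each compact subset of $M(\bar\f)$ meets only finitely many of them.
\end{itemize}
The codes without boundary charts form the standard Borel space $\MMM_n$. Those with at least one boundary chart, in which empty entries are also allowed, form $\MMM_n^\partial$. The relations $\approx_n$ and $\approx_n^\partial$ are homeomorphism of the coded manifolds. This setting is part of the statement of Theorem~\ref{thm:main}, and it is all that we assume from \cite{IW26}.

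\begin{fact}\label{fact:lower}
\leavevmode
\begin{enumerate}
\item The relation $\graphiso$ is Borel reducible to homeomorphism of non-empty compact subsets of the Cantor set \cite{CG01}.
\item Every homeomorphism between totally disconnected compact subsets of $\R^2$ extends to a homeomorphism of $\R^2$ \cite[Chapter 13, Theorem 7]{Moi77}.
\end{enumerate}
\end{fact}

\begin{prop}\label{prop:lower}
We have ${\graphiso}\le_B{\approx_n}$ for $n\ge2$, and ${\graphiso}\le_B{\approx_n^\partial}$ for $n\ge3$.
\end{prop}
\begin{proof}
Let $T$ be a compact connected $(n-2)$-manifold, with empty boundary in the first case and non-empty boundary in the second. Regard the middle-thirds Cantor set as a subset of $\R\subset\R^2\subset S^2$. For a non-empty compact subset $K$ of it, put
\[
N_K=(S^2\setminus K)\times T.
\]
If $K$ and $K'$ are homeomorphic, then so are $N_K$ and $N_{K'}$, by Fact~\ref{fact:lower}(2). Conversely, $K$ has arbitrarily small neighborhoods in $S^2$ which are finite unions of disjoint discs $\Delta$ meeting $K$, and each $(\Delta\setminus K)\times T$ is connected. So $K$ is the space of ends of $N_K$, and is determined by $N_K$ up to homeomorphism. By Fact~\ref{fact:lower}(1), it remains to produce a code for $N_K$ in a Borel way.

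Embed $\Sigma=S^2\times T$ in some $\R^k$ with diameter at most $1$, and identify $\R^{k+1}$ with an isometric copy in $\U$. Let $\rho(p)=d(p,K\times T)$. The map $\iota_K(p)=(p,1/\rho(p))$ embeds $N_K$ as a closed, hence Heine--Borel, subset of $\R^{k+1}$.

For each $m\ge1$, fix finitely many charts in $\Sigma$ of diameter less than $2^{-m}$ whose open parts form an open cover of $\Sigma$. Keep a chart of level $m$ if its distance from $K\times T$ lies in $[2^{-m},2^{2-m}]$. Every $p\in N_K$ satisfies $2^{1-m}\le\rho(p)<2^{2-m}$ for some $m$, and then every chart of level $m$ containing $p$ is kept. The kept charts of level $m$ lie within $5\cdot2^{-m}$ of $K\times T$, so each compact subset of $N_K$ meets only finitely many kept charts. As $N_K$ is not compact, infinitely many charts are kept.

List the kept charts in a fixed order and compose them with $\iota_K$. The result is a code for $N_K$. It is a Borel function of $K$, because the distances involved depend continuously on $K$.
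\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $M(\bar\f)$ is closed in $\U$, being Heine--Borel. It meets an open set if and only if one of the charts does. So $\bar\f\mapsto M(\bar\f)$ is a Borel map into $F(\U)$. By Theorem~\ref{thm:upper}, the relations $\approx_n$ and $\approx_n^\partial$ are classifiable by countable structures for every $n$, and hence reduce to $\graphiso$. Proposition~\ref{prop:lower} gives the reverse reductions for $\approx_2$, $\approx_3$ and $\approx_3^\partial$.
\end{proof}

\subsubsection*{Other manifolds}

The proof shows that $\approx_n$ for $n\ge2$ and $\approx_n^\partial$ for $n\ge3$ are all Borel bireducible with $\graphiso$. This gives the positive answer to the question on dimensions $n>3$ in \cite[Section 4]{IW26}, as announced in \cite{GP26}.

The upper bound also covers surfaces with boundary, which \cite{IW26} leaves for future work. It covers open sets $O\subset\R^n$ as well: apply Theorem~\ref{thm:upper} to the graph of $p\mapsto1/d(p,\R^n\setminus O)$ over $O$, with $1/\infty=0$.

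\subsubsection*{Piecewise linear classification}

The paper \cite{IW26} also classifies simplicial complexes and PL manifolds up to PL-homeomorphism, on the way to Theorem~\ref{thm:main}. Our argument bypasses those results and does not reprove them.

\begin{thebibliography}{Kec95}

\bibitem[BS25]{BS25}
J.~Bergfalk and I.~B. Smythe, \emph{Manifold classification from the descriptive viewpoint}, preprint, arXiv:2512.24996.

\bibitem[CG01]{CG01}
R.~Camerlo and S.~Gao, \emph{The completeness of the isomorphism relation for countable Boolean algebras}, Trans. Amer. Math. Soc. \textbf{353} (2001), 491--518.

\bibitem[CK70]{CK70}
J.~Cheeger and J.~M. Kister, \emph{Counting topological manifolds}, Topology \textbf{9} (1970), 149--151.

\bibitem[EK71]{EK71}
R.~D. Edwards and R.~C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. (2) \textbf{93} (1971), 63--88.

\bibitem[Ell76]{Ell76}
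G.~A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra \textbf{38} (1976), 29--44.

\bibitem[FS89]{FS89}
H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem[Gao09]{Gao09}
S.~Gao, \emph{Invariant descriptive set theory}, CRC Press, 2009.

\bibitem[GP26]{GP26}
R.~E. Gompf and A.~Panagiotopoulos, work in progress, as reported in \cite{IW26}.

\bibitem[IW26]{IW26}
M.~Iannella and V.~Weinstein, \emph{Borel classification of simplicial complexes and non-compact $2$- and $3$-manifolds}, preprint, arXiv:2608.16400.

\bibitem[Kec95]{Kec95}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Moi77]{Moi77}
E.~E. Moise, \emph{Geometric topology in dimensions $2$ and $3$}, Graduate Texts in Mathematics 47, Springer, 1977.

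\bibitem[Ric63]{Ric63}
I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\bibitem[Sie72]{Sie72}
L.~C. Siebenmann, \emph{Deformation of homeomorphisms on stratified sets}, Comment. Math. Helv. \textbf{47} (1972), 123--163.

\end{thebibliography}

\end{document}
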